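\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of Kedlaya's theorem\\ on algebraic generalized power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kedlaya proved that a generalized power series over a finite field of characteristic $p$, with exponents in $\ZZ[1/p]$, is algebraic if and only if its coefficients are generated by a finite automaton. We give a short, self-contained proof. It adds one lemma, proved by comparing leading terms, to the classical proof of Christol's theorem. It needs no Artin--Schreier theory, no Newton iteration and no description of the possible supports.
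\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and put $\Gamma=\ZZ[1/p]$. A \emph{Hahn series} over $\FF_q$ is a formal sum $x=\sum_{\alpha\in\QQ}x_\alpha t^\alpha$, with $x_\alpha\in\FF_q$, whose support $\supp x=\{\alpha:x_\alpha\neq0\}$ is well-ordered. Hahn series form a field, with valuation $v(x)=\min\supp x$ and $v(0)=\infty$. We call $x$ \emph{algebraic} if it is a root of a nonzero polynomial over $\FF_q[t]$, or equivalently over $\FF_p[t]$.

Let $\Sigma$ consist of the digits $0,\dots,p-1$ and the radix point. A word $w$ over $\Sigma$ with exactly one radix point has a base $p$ value $[w]\in\Gamma_{\ge0}$. The \emph{expansion} of $\alpha\in\Gamma_{\ge0}$ is the unique such word of value $\alpha$ that neither begins nor ends with $0$. (The everyday convention leads to the same notion below; see \cite[\S2.3]{K06}.) A series $x$ supported in $\Gamma_{\ge0}$ is \emph{automatic} if some deterministic finite automaton outputs $x_\alpha$ on reading the expansion of $\alpha$ from left to right, for every $\alpha\in\Gamma_{\ge0}$.

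\begin{theorem}[Kedlaya {\cite[Theorem 1]{K01b}}]\label{main}
A Hahn series over $\FF_q$ with support in $\Gamma_{\ge0}$ is algebraic if and only if it is automatic.
\end{theorem}

\paragraph{Previous proofs.}
For ordinary power series this is Christol's theorem \cite{C,CKMR}. In general the hard direction is that algebraic series are automatic. The proofs we know are all due to Kedlaya.

The original proof \cite{K01b} uses Christol's theorem and the classification in \cite{K01a} of the Hahn series algebraic over $\FF_q((t))$, which rests on Artin--Schreier theory. The expanded version \cite{K06} proves the easy direction directly and gives two proofs of the hard one. The first (Proposition~5.2.7 there) again uses \cite{K01a}. The second (Proposition~7.3.4) avoids it. Instead it analyses the transition graphs of automata with well-ordered support, shows that automatic series are closed under multiplication, factors twisted polynomials by slopes, and runs a form of Newton's iteration. Finally, \cite{K17} corrects \cite{K01a}, whose error does not affect finite fields, and recovers Theorem~\ref{main} from a theory of semilinear automata over algebraically closed coefficient fields.

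\paragraph{What is new.}
We give a direct proof of the hard direction. It uses none of the results above, not even Christol's theorem. The earlier approach builds up algebraic series by solving equations. We instead take the given series, cut it into ordinary Laurent series according to the fractional part of the exponent, and \emph{compare} two fractional parts. Lemma~\ref{key} shows that if they agree on a fixed finite list of coefficients, then they behave identically after every prefix. Hence a finite memory suffices.

Lemma~\ref{key} is the new step, and it replaces all the structure theory just described. The rest adapts classical arguments, which we prove in full. The normalization and the degree bound in Lemma~\ref{finite} come from the proof of Christol's theorem in \cite{CKMR} (see also \cite[Chapter~12]{AS}). The automaton is the Myhill--Nerode automaton. Section~\ref{easy} follows the ideas of \cite{CKMR} and \cite[\S5.1]{K06}. Comparing leading terms is the usual Newton polygon device, which is also standard for Hahn series solutions of Mahler equations \cite{FR}. Here we apply it to an infinite sequence of Laurent series at once.

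\section{Preliminaries}

\paragraph{Reduction to $q=p$.}
Choose a basis $(\omega_i)$ of $\FF_q$ over $\FF_p$, and write $x=\sum_i\omega_ix^{(i)}$ with Hahn series $x^{(i)}$ over $\FF_p$. Then $x$ is automatic if and only if every $x^{(i)}$ is: take coordinates of the output, or run the automata in parallel. Also, $x$ is algebraic if and only if every $x^{(i)}$ is. Indeed, if $(\omega_i^*)$ is the dual basis for the trace form, then $x^{(i)}=\sum_\sigma\sigma(\omega_i^*x)$, where $\sigma\in\Gal(\FF_q/\FF_p)$ acts on coefficients and so preserves algebraicity. We may therefore take $q=p$ in proving Theorem~\ref{main}.

\paragraph{Slices.}
Let $H$ be the field of Hahn series over $\FF_p$ supported in $\Gamma$. For $z\in H$ we have $z^p=\sum z_\alpha t^{p\alpha}$. Thus $z\mapsto z^p$ is an automorphism of $H$, and $z^{p^j}$ is defined for all $j\in\ZZ$.

Put $B=\Gamma\cap[0,1)$. The \emph{slices} of $z\in H$ are the Laurent series
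\[
S_\beta(z)=\sum_{n\in\ZZ}z_{n+\beta}\,t^n\in\FF_p((t))\qquad(\beta\in B).
\]
Each map $S_\beta$ is $\FF_p[t]$-linear, and for all $j,n\in\ZZ$,
\begin{equation}\label{coef}
\text{the coefficient of $t^n$ in $S_\beta(z^{p^j})$ is } z_{(n+\beta)/p^j}.
\end{equation}

\section{Algebraic series are automatic}

\begin{lemma}\label{key}
Suppose that $y\in H$ satisfies
\begin{equation}\label{ore}
\sum_{i=0}^d b_i\,y^{p^i}=0,\qquad b_i\in\FF_p[t],\quad b_0=1.
\end{equation}
Then only finitely many sequences $\bigl(S_\beta(y^{p^j})\bigr)_{j\ge0}$ occur as $\beta$ ranges over $B$.
\end{lemma}

\begin{proof}
Suppose that $\beta,\beta'\in B$ give different sequences. For $j\ge0$ put
\[
D_j=S_\beta(y^{p^j})-S_{\beta'}(y^{p^j}),\qquad \mu_j=v(D_j)/p^j\in\QQ\cup\{\infty\}.
\]
We claim that $v(D_j)\le0$ for some $j<d$. This says that each sequence is determined by the coefficients $y_{(n+\beta)/p^j}$ with $0\le j<d$ and $n\le0$. These vanish for every $\beta$ when $n+1\le p^jv(y)$, so only finitely many pairs $(j,n)$ matter, and the lemma follows.

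\smallskip
\emph{Step 1: the $\mu_j$ attain a minimum.}
If $D_j\neq0$ and $n=v(D_j)$, then by \eqref{coef} at least one of $(n+\beta)/p^j$ and $(n+\beta')/p^j$ lies in $\supp y$. Choose one that does and call it $\alpha_j$. Then $\mu_j$ is the largest integer multiple of $p^{-j}$ not exceeding $\alpha_j$. Since $\supp y$ is well-ordered, one of the $\alpha_j$ is least, say $\alpha_k$. If $j\ge k$ and $D_j\ne0$, then $\mu_k$ is an integer multiple of $p^{-j}$ and $\mu_k\le\alpha_k\le\alpha_j$, so $\mu_k\le\mu_j$. Hence $\mu=\min(\mu_0,\dots,\mu_k)$ is finite and is the minimum of all the $\mu_j$.

\smallskip
\emph{Step 2: compare leading terms.}
Let $J$ be the smallest $j$ with $\mu_j=\mu$. Let $I$ be the largest $i\in\{0,\dots,d\}$ minimizing $v(b_i)+p^i\mu$. Suppose that $e=J-I\ge0$. Raising \eqref{ore} to the power $p^e$ and applying $S_\beta-S_{\beta'}$ gives
\[
\sum_{i=0}^d b_i^{p^e}D_{e+i}=0.
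\]
The $i$th term has valuation $p^e\bigl(v(b_i)+p^i\mu_{e+i}\bigr)$. For $i=I$ this is the finite number $p^e\bigl(v(b_I)+p^I\mu\bigr)$. It is strictly larger for $i<I$ by the choice of $J$, and for $i>I$ by the choice of $I$. So the sum is nonzero, a contradiction.

Therefore $J<I\le d$, and in particular $I\ge1$. Since
\[
p^I\mu\le v(b_I)+p^I\mu\le v(b_0)+\mu=\mu,
\]
we get $\mu\le0$. Thus $v(D_J)\le0$ with $J<d$, as claimed.
\end{proof}

Next we remove the condition $b_0=1$ and also treat negative $j$.

\begin{lemma}\label{finite}
Let $x\in H$ be algebraic. Then there are only finitely many
\begin{enumerate}
\item[\rm(i)] sequences $\bigl(S_\beta(x^{p^j})\bigr)_{j\ge0}$ with $\beta\in B$;
\item[\rm(ii)] series $S_\beta(x^{p^{-j}})$ with $\beta\in B$ and $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $x,x^p,x^{p^2},\dots$ are linearly dependent over $\FF_p(t)$. So $\sum_{i=0}^da_ix^{p^{\ell+i}}=0$ for some $\ell\ge0$, $d\ge1$ and $a_i\in\FF_p[t]$ with $a_0\neq0$. Then $y=x^{p^\ell}/a_0$ satisfies \eqref{ore}, with $b_i=a_ia_0^{p^i-2}$ for $i\ge1$. For $j\ge0$ we have
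\[
S_\beta(x^{p^{\ell+j}})=a_0^{p^j}S_\beta(y^{p^j}),
\]
so by Lemma~\ref{key} there are only finitely many sequences $\bigl(S_\beta(x^{p^j})\bigr)_{j\ge\ell}$. Both (i) and (ii) follow once we show that the slices of all the $x^{p^j}$ with $j\le\ell$ lie in one finite set.

Let $h$ be the largest degree among $a_0,b_1,\dots,b_d$. Let $M$ be the $\FF_p$-span of the series
\[
t^\gamma y^{p^i}\qquad(\gamma\in\Gamma\cap[0,h],\ \ 0\le i<d).
\]
Then $M$ is closed under $p$th roots, because
\[
(t^\gamma y^{p^i})^{1/p}=t^{\gamma/p}y^{p^{i-1}}\quad(i\ge1),\qquad
(t^\gamma y)^{1/p}=-\sum_{i=1}^d(t^\gamma b_i)^{1/p}\,y^{p^{i-1}},
\]
and the exponents in $(t^\gamma b_i)^{1/p}$ lie in $[0,2h/p]\subseteq[0,h]$. As $M$ contains $x^{p^\ell}=a_0y$, it contains $x^{p^j}$ for all $j\le\ell$.

Given $\beta\in B$ and $\gamma\in\Gamma\cap[0,h]$, write $\beta-\gamma=\beta'-m$ with $\beta'\in B$ and $m\in\{0,\dots,h\}$. Then
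\[
S_\beta(t^\gamma y^{p^i})=t^mS_{\beta'}(y^{p^i}).
\]
By Lemma~\ref{key}, only finitely many series occur on the right for $0\le i<d$. Their $\FF_p$-span is finite and contains every slice of every element of $M$.
\end{proof}

\begin{proof}[Proof that algebraic implies automatic]
Let $x\in H$ be algebraic and supported in $\Gamma_{\ge0}$. For a word $w$ over $\Sigma$, put $F(w)=x_{[w]}$ if $w$ has exactly one radix point, and $F(w)=0$ otherwise. Consider the infinite table, indexed by words, with entry $F(uw)$ in row $u$ and column $w$. We first show that it has only finitely many distinct columns.
\begin{itemize}
\item Suppose $w$ has no radix point, and put $\beta=[.w]\in B$. The entry is $0$ unless $u$ has exactly one radix point. In that case, let $u$ have $j$ digits after the point and write $[u]=n/p^j$. Then $[uw]=(n+\beta)/p^j$. By \eqref{coef}, the column is determined by the sequence $\bigl(S_\beta(x^{p^j})\bigr)_{j\ge0}$, and Lemma~\ref{finite}(i) applies.
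\item Suppose $w$ has exactly one radix point, with $j$ digits before it, and put $\beta=[w]/p^j\in B$. The entry is $0$ unless $u$ has no radix point. In that case $[uw]=p^j(n+\beta)$, where $n=[u.]$. By \eqref{coef}, the column is determined by the series $S_\beta(x^{p^{-j}})$, and Lemma~\ref{finite}(ii) applies.
\item If $w$ has more than one radix point, the column is zero.
\end{itemize}
If there are $C$ distinct columns, then each row is determined by $C$ of its entries, so there are at most $p^C$ distinct rows. Take the distinct rows as states, with the row of the empty word as initial state. On reading $a\in\Sigma$, pass from the row of $u$ to the row of $ua$. This is well defined because $F((ua)w)=F(u(aw))$. Let the output of a row be its entry in the column of the empty word. This automaton computes $F$, so $x$ is automatic.
\end{proof}

\begin{remark}
Step 1 of Lemma~\ref{key} is where well-ordering does its work, and some such step is unavoidable. For any set $A$ of positive integers prime to $p$, the formal sum $\sum_{a\in A}\sum_{j\in\ZZ}t^{ap^j}$ satisfies $y(t^p)=y(t)$. There are uncountably many such sums, but only countably many automata.
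\end{remark}

\section{Automatic series are algebraic}\label{easy}

\begin{lemma}\label{chain}
Let $Z\subset H$ be finite, and let $V_j$ be the $\FF_p(t)$-span of $\{z^{p^j}:z\in Z\}$. If $V_1\subseteq V_0$ or $V_0\subseteq V_1$, then every element of $Z$ is algebraic.
\end{lemma}

\begin{proof}
Raising linear relations to the $p$th power shows that $V_0,V_1,\dots$ is a decreasing chain in the first case and an increasing chain in the second. Let $N=|Z|$ and $z\in Z$. The $N+1$ elements $z,z^p,\dots,z^{p^N}$ all lie in $V_0$ or all lie in $V_N$. Both spaces have dimension at most $N$, so these elements are linearly dependent over $\FF_p(t)$.
\end{proof}

\begin{proof}[Proof that automatic implies algebraic]
Let $x\in H$ be generated by an automaton with transition map $\delta$. For integers $j,n\ge0$ put
\[
f_{j,n}=\sum_{\beta\in B}x_{(n+\beta)/p^j}\,t^\beta .
\]
This is the part of $t^{-n}x^{p^j}$ with exponents in $[0,1)$, so it lies in $H$. Let $u$ be the expansion of $n/p^j$, padded with zeros to have exactly $j$ digits after the point. For $\beta\neq0$, the expansion of $(n+\beta)/p^j$ is $u$ followed by the digits of $\beta$. So $f_{j,n}$ is determined by its constant term and the state reached on $u$, and the $f_{j,n}$ form a finite set. Since
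\[
f_{j,n}^{\,p}=\sum_{r=0}^{p-1}t^rf_{j+1,\,pn+r},
\]
they are all algebraic by the first case of Lemma~\ref{chain}.

For $n\ge1$, let $s(n)$ be the state reached on the digits of $n$. For each state $s$, put $g_s=\sum_{n\ge1,\ s(n)=s}t^n$. Since $s(pn+r)=\delta(s(n),r)$ for $n\ge1$ and $0\le r<p$, we have
\[
g_s=\sum_{\substack{1\le r<p\\ s(r)=s}}t^r+\sum_{\substack{s',\ 0\le r<p\\ \delta(s',r)=s}}t^rg_{s'}^{\,p}.
\]
So the $g_s$ are algebraic by the second case of Lemma~\ref{chain}, applied to the $g_s$ together with $1$.

Finally, the expansion of $n+\beta$ is the digits of $n$ followed by the expansion of $\beta$. So for $n\ge1$ the series $f_{0,n}$ depends only on $s=s(n)$; call it $f_s$. Then
\[
x=\sum_{n\ge0}t^nf_{0,n}=f_{0,0}+\sum_{s:\ g_s\ne0}g_sf_s .
\]
The last sum is finite, so $x$ is algebraic. This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Arbitrary rational exponents}

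For completeness we deduce the version for all Hahn series \cite[Theorem~4.1.3]{K06}. For series with nonnegative support, taking $c=0$ gives \cite[Corollary~2]{K01b}.

\begin{corollary}
A Hahn series $x$ over $\FF_q$ is algebraic if and only if there are integers $m\ge1$ and $c\ge0$ such that $t^cx(t^m)$ is supported in $\Gamma_{\ge0}$ and is automatic. In that case $t^cx(t^m)$ is automatic for all such $m,c$ satisfying the support condition.
\end{corollary}

\begin{proof}
The series $x$ is algebraic if and only if $t^cx(t^m)$ is, and its support is bounded below. By Theorem~\ref{main}, it remains to show that an algebraic $x$ is supported in $\frac1m\Gamma$ for some $m$.

Take a relation $\sum_{i=0}^da_ix^{p^i}=0$ with $a_i\in\FF_q[t]$ not all zero. Put $m=\prod_{i=1}^d(p^i-1)$ and $G=\frac1m\Gamma$, and let $z$ be the part of $x$ with exponents outside $G$. Both $G$ and its complement in $\QQ$ are stable under $\alpha\mapsto p\alpha$ and $\alpha\mapsto\alpha+1$, so $\sum_i a_iz^{p^i}=0$. If $z\neq0$, two nonzero terms of this sum have the same valuation. Then $(p^i-p^{i'})v(z)\in\ZZ$ for some $0\le i'<i\le d$, so $v(z)\in G$, a contradiction. Hence $z=0$.
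\end{proof}

\end{document}
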